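\documentclass[reqno]{amsart}
\usepackage{url}
\usepackage[top=3cm,bottom=2cm,right=2cm,left=2cm]{geometry}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[An Elementary Proof of Two Congruence Families Modulo Powers of 5]{Two Families, One Identity: An Elementary Proof of the Congruences Modulo Powers of 5 for 2-Colored Generalized Frobenius Partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Garvan, Sellers, and Smoot obtained a congruence family modulo powers of 5 for the generalized Frobenius partition function $c\psi_2$ by transferring to it the Andrews--Sellers family for $c\phi_2$, which Paule and Radu had proved by computer-assisted work on the modular curve of level 20. We give a short proof of both families at once, assuming neither. The proof uses only formal power series and can be checked by hand. It combines the classical modular equation of degree 5 with one linear relation among $\theta(q)$, $\theta(q^5)$, and $\theta(q^{25})$, which holds for both of the theta series involved. The isomorphism between the two families is a consequence.
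\end{abstract}

\maketitle

\section{Introduction}

The function $c\phi_k(n)$, which counts the $k$-colored generalized Frobenius partitions of $n$, goes back to Andrews' Memoir \cite{Andrews} of 1984. It is shown there that 5 divides $c\phi_2(5n+3)$. Ten years later Sellers \cite{Sellers} conjectured an extension to every power of 5. Eichhorn and Sellers \cite{Eichhorn} settled the first four cases, and Paule and Radu \cite{Paule} proved the whole family.

\begin{theorem}[Paule, Radu]\label{ThmPR}
If $n$ and $\alpha$ are positive integers with $12n\equiv 1\pmod{5^{\alpha}}$, then $5^{\alpha}$ divides $c\phi_2(n)$.
\end{theorem}

In 2024 Garvan, Sellers, and Smoot \cite{GSS} found a companion family for the function $c\psi_2(n)$ of Drake \cite{Drake}.

\begin{theorem}[Garvan, Sellers, Smoot]\label{ThmGSS}
If $n$ and $\alpha$ are positive integers with $6n\equiv -1\pmod{5^{\alpha}}$, then $5^{\alpha}$ divides $c\psi_2(n)$.
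\end{theorem}

We prove the two theorems together by an elementary argument. The only results that the proof quotes are special cases of Jacobi's triple product and Ramanujan's two basic identities for the Rogers--Ramanujan continued fraction.

\subsection{Background}

Paule and Radu adapted Watson's proof \cite{Watson} of Ramanujan's congruences for $p(n)$ to the genus 1 curve $\mathrm{X}_0(20)$. They discovered that the relevant functions lie alternately in two modules of rank 2 over $\mathbb{Z}[t]$, where $t$ is a Hauptmodul for $\mathrm{X}_0(5)$. Their induction starts from twenty fundamental relations, which are verified by computer.

The proof of Theorem \ref{ThmGSS} in \cite{GSS} depends on that work. It constructs a second pair of modules, and carries Theorem \ref{ThmPR} over to them by a conjugate of an Atkin--Lehner involution. Chen and Zhu \cite{ChenZhu} have since explained this transfer by means of vector-valued modular forms, and have extended it to any number of colors. A transfer still needs a proof of one family as its input. In another direction, Wang \cite{Wang} has recently given a general interpretation of Watson's method through overconvergent modular forms.

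We keep Paule and Radu's idea of two alternating modules of rank 2, but we never work at level 20. Each generating function has the form $\theta/\eta^2$ for a theta series $\theta$, and both theta series satisfy
\begin{align}
z\,\theta(q)+\theta(q^{25})=\sqrt{1+2z+5z^2}\;\theta(q^5),\qquad z=q\prod_{m\ge 1}\frac{1-q^{25m}}{1-q^m}.\label{intro3}
\end{align}
The series $\theta(q^5)$ and $\theta(q^{25})$ can be pulled out of the operator $U_5$. So (\ref{intro3}) removes $\theta$ from every calculation, and this makes both the twenty relations and the transfer unnecessary. What remains is an estimate of the kind that Hirschhorn and Hunt \cite{HH} used for $p(n)$.

The paper is arranged as follows. Section \ref{sectdef} puts the two generating functions in a common form. Section \ref{sectproof} proves (\ref{intro3}), the estimate, and the two congruence families. In Section \ref{sectequiv}, which is not needed for the congruences, we recover the isomorphism of \cite{GSS}. Section \ref{sectfin} poses two questions.

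\section{Frobenius Partition Functions}\label{sectdef}

In the notation of Jiang, Rolen, and Woodbury \cite{Jiang}, our functions are $c\phi_2=c\psi_{2,1}$ and $c\psi_2=c\psi_{2,0}$. We need only their generating functions \cite{Andrews,Drake,Jiang}, which we normalize as in \cite{GSS}. With $(a;q)_{\infty}=\prod_{m\ge 0}(1-aq^m)$, these are
\begin{align*}
\sum_{n\ge 0}c\phi_2(n)q^n=\frac{(q^2;q^2)_{\infty}^5}{(q;q)_{\infty}^4(q^4;q^4)_{\infty}^2},\qquad
\sum_{n\ge 0}c\psi_2(n)q^n=\frac{(q^4;q^4)_{\infty}^2}{(q;q)_{\infty}^2(q^2;q^2)_{\infty}}.
\end{align*}
(The second series is sometimes given an extra factor of 2, which has no effect on Theorem \ref{ThmGSS}.)

We work with formal Laurent series in $q^{1/24}$. Fix $\beta\in\{0,1\}$, and for $k\ge 1$ put
\begin{align*}
\eta_k:=q^{k/24}(q^k;q^k)_{\infty}=\frac12\sum_{m\in\mathbb{Z}}\chi(m)q^{km^2/24},\qquad
\theta_k:=\sum_{\substack{n\in\mathbb{Z}\\ n\equiv\beta+1\bmod 2}}q^{kn^2/4}.
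\end{align*}
The series for $\eta_k$ is Euler's pentagonal number theorem. In it, $\chi$ is the character modulo 12 with $\chi(\pm1)=1$ and $\chi(\pm5)=-1$. By the triple product, $\theta_1=\eta_2^5/(\eta_1^2\eta_4^2)$ if $\beta=1$, and $\theta_1=2\eta_4^2/\eta_2$ if $\beta=0$. Hence
\begin{align*}
F:=\frac{\theta_1}{\eta_1^2}=
\begin{cases}
\sum_{n\ge 0}c\phi_2(n)q^{(12n-1)/12} & \text{if }\beta=1,\\[3pt]
2\sum_{n\ge 0}c\psi_2(n)q^{(6n+1)/6} & \text{if }\beta=0.
\end{cases}
\end{align*}

Define the operator $U=U_5$ by
\begin{align*}
U\Big(\sum_n a(n)q^{n/24}\Big):=\sum_n a(5n)q^{n/24}.
\end{align*}
Theorems \ref{ThmPR} and \ref{ThmGSS} are then the cases $\beta=1$ and $\beta=0$ of the assertion
\begin{align}
U^{\alpha}(F)\equiv 0\pmod{5^{\alpha}}.\label{goal}
\end{align}

Since 24 is prime to 5, every exponent has a residue modulo 5. A series has \textit{class} $j$ if all of its exponents are congruent to $j$ modulo 5. Thus $U$ takes the class 0 part of a series and replaces $q^5$ by $q$. In particular,
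\begin{align}
U\big(f(q^5)g(q)\big)=f(q)\,U\big(g(q)\big).\label{pullout}
\end{align}

\section{Proof of Theorems \ref{ThmPR} and \ref{ThmGSS}}\label{sectproof}

Let
\begin{align*}
R(q):=q^{1/5}\frac{(q;q^5)_{\infty}(q^4;q^5)_{\infty}}{(q^2;q^5)_{\infty}(q^3;q^5)_{\infty}}
\end{align*}
be the Rogers--Ramanujan continued fraction, and let $r:=R(q^5)$, a series of class 1. Our reference functions are
\begin{align*}
z:=\frac{\eta_{25}}{\eta_1},\qquad t:=\frac{\eta_5^6}{\eta_1^6},\qquad s:=z\left(r^{-1}+r\right),\qquad w:=t\left(R(q)^{-5}+R(q)^5\right).
\end{align*}
All four lie in $\mathbb{Z}[[q]]$, and none depends on $\beta$. The series $z$ and $t$ begin with $q$, while $s$ and $w$ begin with 1.

Define a sequence of functions by
\begin{align*}
\Lambda_{\alpha}:=
\begin{cases}
\eta_1^2\,U^{\alpha}(F) & \text{if $\alpha$ is even},\\
\eta_5^2\,U^{\alpha}(F) & \text{if $\alpha$ is odd}.
\end{cases}
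\end{align*}
Then $\Lambda_0=\theta_1$, and (\ref{pullout}) gives
\begin{align}
\Lambda_{\alpha+1}=
\begin{cases}
U(z^2\Lambda_{\alpha}) & \text{if $\alpha$ is even},\\
U(\Lambda_{\alpha}) & \text{if $\alpha$ is odd}.
\end{cases}\label{succ}
\end{align}
Because $\eta_1^{-2}$ and $\eta_5^{-2}$ have integer coefficients, the next theorem implies (\ref{goal}).

\begin{theorem}\label{main}
Let $S:=\mathbb{Z}[5t]$. For every $\alpha\ge 0$ there are polynomials $f_{\alpha},g_{\alpha}\in\mathbb{Z}[t]$, independent of $\beta$, such that
\begin{align*}
\Lambda_{\alpha}&=5^{\alpha}\left(f_{\alpha}\theta_1+g_{\alpha}w\theta_5\right), & f_{\alpha}&\in\mathbb{Z}+tS, & g_{\alpha}&\in S, &&\text{if $\alpha$ is even},\\
\Lambda_{\alpha}&=5^{\alpha}t\left(f_{\alpha}\theta_5+5g_{\alpha}w\theta_1\right), & f_{\alpha}&\in S, & g_{\alpha}&\in S, &&\text{if $\alpha$ is odd}.
\end{align*}
\end{theorem}

We prove this after recalling the modular equation and establishing two lemmas.

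\subsection{The Modular Equation}

The two identities of Ramanujan that we quote (see \cite{Watson0} or \cite[Section 7.4]{Berndt}) are
\begin{align}
r^{-1}-1-r=\frac1z,\qquad R(q)^{-5}-11-R(q)^5=\frac1t.\label{RR}
\end{align}
Put
\begin{align*}
P:=1+5z+15z^2+25z^3+25z^4,\qquad Q:=1+10z+45z^2+100z^3+125z^4.
\end{align*}
With $x=r^{-1}-r=1+1/z$ we have $1/t(q^5)=x^5+5x^3+5x-11=P/z^5$. Since $t(q)t(q^5)=z^6$, we get the classical modular equation in its two forms,
\begin{align}
z^5=t(q^5)P,\qquad t=zP.\label{modeq}
\end{align}
Next, applying $(y^{-1}+y)^2=(y^{-1}-y)^2+4$ to the two identities (\ref{RR}) gives
\begin{align}
s^2=1+2z+5z^2,\qquad w^2=1+22t+125t^2.\label{squares}
\end{align}
Multiplying out shows that $1+22zP+125z^2P^2=(1+2z+5z^2)Q^2$, both sides being
\begin{multline*}
1+22z+235z^2+1580z^3+7425z^4+25550z^5+65625z^6\\
+125000z^7+171875z^8+156250z^9+78125z^{10}.
\end{multline*}
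As $w$ and $sQ$ both have constant term 1, it follows that
\begin{align}
w=sQ.\label{wsQ}
\end{align}

\subsection{The Theta Identity}

The first lemma is (\ref{intro3}). It restates the 5-dissection of $\theta_1$, and its ingredients are classical. Equation (\ref{prodAB}) below is Ramanujan's \cite[Chapter 19, Entry 10]{Berndt3}, and formulas linking such dissections to $R(q)$ appear in his lost notebook \cite{Kang}. We give a direct proof that covers both values of $\beta$.

\begin{lemma}\label{lemtheta}
We have $z\theta_1=s\theta_5-\theta_{25}$.
\end{lemma}

\begin{proof}
Write $\theta_1=\theta_{25}+A+B$, where $A$ collects the terms with $n\equiv\pm2\pmod 5$ and $B$ those with $n\equiv\pm1\pmod 5$. Then $A$ has class 1 and $B$ has class $-1$. Consider
\begin{align*}
\theta_1^2=\sum_{m,n}q^{(m^2+n^2)/4},\qquad \eta_1\theta_1=\frac12\sum_{m,n}\chi(m)q^{(m^2+6n^2)/24}.
\end{align*}
Here $n$ has the parity of $\beta+1$, and so does $m$ in the first sum. In either sum, the terms of class 0 are those with $m\equiv\pm2n\pmod 5$. The two signs contribute equally, by $n\mapsto-n$, and both hold exactly when 5 divides $m$ and $n$. So the class 0 part is twice the sum over $m\equiv 2n\pmod 5$, minus the sum over $m\equiv n\equiv 0\pmod 5$.

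In the first sum, write the solutions of $m\equiv 2n\pmod 5$ as $(m,n)=(x+2y,\,y-2x)$ with $x,y\in\mathbb{Z}$. Then $m^2+n^2=5(x^2+y^2)$, and $x,y$ have the parities of $m,n$. Hence the class 0 part of $\theta_1^2$ is $2\theta_5^2-\theta_{25}^2$. It is also $\theta_{25}^2+2AB$, so
\begin{align}
AB=\theta_5^2-\theta_{25}^2.\label{prodAB}
\end{align}

In the second sum, write the solutions instead as $(m,n)=(2x+3y,\,x-y)$, so that $m^2+6n^2=10x^2+15y^2$. The map $x\mapsto-x$ preserves the exponent and the parity of $n$. It changes the sign of $\chi(m)$, because $-2x+3y\equiv 5m\pmod{12}$. These terms therefore cancel, and the class 0 part of $\eta_1\theta_1$ is $-\chi(5)\eta_{25}\theta_{25}=\eta_{25}\theta_{25}$. Since $\eta_1=\eta_{25}(r^{-1}-1-r)$, that part is also $\eta_{25}(r^{-1}A-\theta_{25}-rB)$. Thus
\begin{align}
r^{-1}A-rB=2\theta_{25}.\label{diffAB}
\end{align}

By (\ref{prodAB}) and (\ref{diffAB}), $(r^{-1}A+rB)^2=4\theta_5^2$. The series $r^{-1}A$, $rB$, and $\theta_5$ have positive leading coefficients, so $r^{-1}A+rB=2\theta_5$. Therefore $A=r(\theta_5+\theta_{25})$ and $B=r^{-1}(\theta_5-\theta_{25})$, which gives
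\begin{align*}
\theta_1=\left(r^{-1}+r\right)\theta_5-\left(r^{-1}-1-r\right)\theta_{25}.
\end{align*}
Now multiply by $z$.
\end{proof}

From Lemma \ref{lemtheta} and (\ref{pullout}) we obtain, for any series $a$ and $b$,
\begin{align}
U\left(a\theta_5+bz\theta_1\right)=U(a+sb)\,\theta_1-U(b)\,\theta_5.\label{step}
\end{align}
This is the only property of the theta series that the induction uses.

\subsection{The 5-adic Estimate}

Let $v$ be the 5-adic valuation, and for $k\ge 0$ let
\begin{align*}
V_k:=\Big\{\sum_{i\ge 0}c_iz^i\in\mathbb{Z}[z]\ :\ v(c_i)\ge\frac{i-k}{2}\text{ for all }i\Big\}.
\end{align*}
These additive groups satisfy $V_k\subseteq V_{k+1}$ and $V_kV_l\subseteq V_{k+l}$. By inspection, and by (\ref{modeq}) and (\ref{squares}),
\begin{align}
5z,\,P,\,Q\in V_0,\qquad z,\,t,\,s^2\in V_1,\qquad S\subseteq V_0.\label{members}
\end{align}

The first half of the next lemma comes from the classical estimate of \cite{Watson,HH}. The second half is a twisted version of it. Garvan \cite{Garvan} used a similar twist, by an Eisenstein series, for the smallest parts function.

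\begin{lemma}\label{lemU}
If $h\in V_2$ has constant term $c$, then
\begin{align*}
U(h)\in c+5tS,\qquad U(sh)\in w\,(c+25tS).
\end{align*}
\end{lemma}

\begin{proof}
For $i\in\mathbb{Z}$, let $X_i$ stand for either $5U(z^i)$ or $U(sz^i)/w$. By (\ref{modeq}) and (\ref{pullout}), both sequences satisfy
\begin{align}
X_i=t\left(25X_{i-1}+25X_{i-2}+15X_{i-3}+5X_{i-4}+X_{i-5}\right).\label{rec}
\end{align}

We first find initial values, using the fact that $U(r^j)=0$ unless $5\mid j$. For $0\le k\le 4$, $U(z^{-k})$ is the constant term of the Laurent polynomial $(r^{-1}-1-r)^k$. These constant terms are $1,-1,-1,5,-5$. For $k\ge 1$, the Laurent polynomial
\begin{align*}
sz^{-k}=\left(r^{-1}+r\right)\left(r^{-1}-1-r\right)^{k-1}
\end{align*}
changes sign under $r\mapsto-1/r$, so it has no constant term. Its class 0 part is therefore 0 for $1\le k\le 4$, and $r^{-5}+r^5$ for $k=5$. The case $i=0$ of (\ref{rec}) now gives $U(s)=t\,U(r^{-5}+r^5)=w$. Hence
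\begin{align*}
(X_0,X_{-1},X_{-2},X_{-3},X_{-4})=(5,-5,-5,25,-25)\quad\text{or}\quad(1,0,0,0,0).
\end{align*}

We claim that for $i\ge-4$,
\begin{align*}
X_i=\sum_{j\ge 0}x_{i,j}t^j\in\mathbb{Z}[t],\qquad v(x_{i,j})\ge\frac{5j-i}{2}.
\end{align*}
This holds for the initial values. It passes to larger $i$ by induction, since the coefficient of $tX_{i-k}$ in (\ref{rec}) has valuation at least $(5-k)/2$. The recurrence also shows that $x_{i,0}=0$ for $i\ge 1$.

Finally, write $h=c+\sum_{i\ge 1}c_iz^i$. For $i,j\ge 1$ we have
\begin{align*}
v(c_ix_{i,j})\ge\frac{i-2}{2}+\frac{5j-i}{2}=\frac{5j-2}{2}>j,
\end{align*}
so $5^{j+1}$ divides $c_ix_{i,j}$. Thus $\sum_{i\ge 1}c_iX_i\in 25tS$, which gives both assertions.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

We use induction, beginning with $f_0=1$ and $g_0=0$. Suppose that the theorem holds for $\alpha$, and write $f=f_{\alpha}$ and $g=g_{\alpha}$.

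\textit{Let $\alpha$ be even.} By (\ref{succ}) and (\ref{wsQ}), we may apply (\ref{step}) with $a=sz^2gQ$ and $b=zf$ to get
\begin{align}
5^{-\alpha}\Lambda_{\alpha+1}=U\big(s(z^2gQ+zf)\big)\,\theta_1-U(zf)\,\theta_5.\label{even}
\end{align}
By (\ref{members}), both $z^2gQ$ and $zf$ lie in $V_2$, and their constant terms are 0. By Lemma \ref{lemU}, the coefficient of $\theta_1$ lies in $25twS$ and that of $\theta_5$ lies in $5tS$. This is the form required for the odd index $\alpha+1$.

\textit{Let $\alpha$ be odd.} Put $h=gPQ\in V_0$. Since $tw=zPQs$, we may apply (\ref{step}) with $a=tf$ and $b=5sh$ to get
\begin{align}
5^{-\alpha}\Lambda_{\alpha+1}=\big(U(tf)+5U(s^2h)\big)\,\theta_1-5U(sh)\,\theta_5.\label{odd}
\end{align}
By (\ref{members}), both $tf$ and $s^2h$ lie in $V_1$, and the first has constant term 0. Lemma \ref{lemU} gives $U(tf)\in 5tS$, $U(s^2h)\in\mathbb{Z}+5tS$, and $U(sh)\in wS$. So the coefficient of $\theta_1$ lies in $5(\mathbb{Z}+tS)$ and that of $\theta_5$ lies in $5wS$. This is the form required for the even index $\alpha+1$.

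The coefficients in (\ref{even}) and (\ref{odd}) do not involve $\beta$, so neither do $f_{\alpha+1}$ and $g_{\alpha+1}$. This proves Theorem \ref{main}, and with it Theorems \ref{ThmPR} and \ref{ThmGSS}. \qed

\medskip

For example, (\ref{rec}) gives $U(z)=5t$ and $U(sz)=25tw$, so the first step of the induction reads
\begin{align}
\Lambda_1=25tw\,\theta_1-5t\,\theta_5.\label{first}
\end{align}
Its first coefficients are $c\phi_2(3)=20$ and $c\phi_2(8)=445$ when $\beta=1$. When $\beta=0$ they give $c\psi_2(4)=25$ and $c\psi_2(9)=420$.

\section{The Equivalence of the Two Families}\label{sectequiv}

The functions studied in \cite{GSS} are
\begin{align*}
L_{\alpha}^{(\beta)}:=
\begin{cases}
U^{\alpha}(F)/F(q)=\Lambda_{\alpha}/\theta_1 & \text{if $\alpha$ is even},\\
U^{\alpha}(F)/F(q^5)=\Lambda_{\alpha}/\theta_5 & \text{if $\alpha$ is odd}.
\end{cases}
\end{align*}
Garvan, Sellers, and Smoot discovered that the sequences for $\beta=0$ and $\beta=1$ have identical coordinates with respect to suitable generators \cite[Theorem 3.1]{GSS}. Theorem \ref{main} explains this, and supplies generators in closed form:
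\begin{align*}
\rho_0^{(\beta)}:=w\,\frac{\theta_5}{\theta_1},\qquad \rho_1^{(\beta)}:=tw\,\frac{\theta_1}{\theta_5}.
\end{align*}

\begin{theorem}\label{iso}
The functions $1,\rho_0^{(\beta)},\rho_1^{(\beta)}$ are linearly independent over $\mathbb{C}(t)$. Let $\mathcal{R}^{(\beta)}$ be their span. The $\mathbb{C}(t)$-linear isomorphism $\mathcal{R}^{(\beta)}\to\mathcal{R}^{(1-\beta)}$ that fixes $1$ and sends $\rho_i^{(\beta)}$ to $\rho_i^{(1-\beta)}$ maps $L_{\alpha}^{(\beta)}$ to $L_{\alpha}^{(1-\beta)}$ for every $\alpha\ge 0$.
\end{theorem}

\begin{proof}
By Theorem \ref{main}, $L_{\alpha}^{(\beta)}$ equals $5^{\alpha}\big(f_{\alpha}+g_{\alpha}\rho_0^{(\beta)}\big)$ for even $\alpha$, and $5^{\alpha}\big(tf_{\alpha}+5g_{\alpha}\rho_1^{(\beta)}\big)$ for odd $\alpha$. So only the independence needs proof.

We have $\rho_0^{(\beta)}\rho_1^{(\beta)}=tw^2\in\mathbb{C}(t)$. A linear relation would therefore make $\rho_0^{(\beta)}$ algebraic of degree at most 2 over $\mathbb{C}(t)$. The same would then hold for
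\begin{align*}
D:=5\big(\rho_0^{(\beta)}\big)^2/w^2-1=5\theta_5^2/\theta_1^2-1.
\end{align*}
Put $q=e^{-2\pi y}$ and let $y\to0^{+}$. The inversion formulas for the eta and theta functions give
\begin{align*}
\eta_k\sim(ky)^{-1/2}e^{-\pi/(12ky)},\qquad \theta_k=(2ky)^{-1/2}\sum_{n\in\mathbb{Z}}(-1)^{(\beta+1)n}e^{-\pi n^2/(2ky)}.
\end{align*}
Hence $125t\sim e^{2\pi/(5y)}$ and $D\sim\pm4e^{-\pi/(10y)}\sim\pm4(125t)^{-1/4}$. This is impossible, because the Puiseux expansions at $t=\infty$ of a function of degree at most 2 have exponents in $\frac12\mathbb{Z}$.
\end{proof}

To compare with \cite{GSS}, note that $g_1=1$ by (\ref{first}), and that $g_2$ has constant term $-1$ by (\ref{odd}). So $1,L_1^{(\beta)},L_2^{(\beta)}$ is also a basis of $\mathcal{R}^{(\beta)}$. The spaces and the map of Theorem \ref{iso} are thus those of \cite[Theorem 3.1]{GSS}, and only the choice of generators differs. Indeed, (\ref{first}) says that $L_1^{(\beta)}=-5t+25\rho_1^{(\beta)}$, which identifies $\rho_1^{(\beta)}$ with the generator called $p_1^{(\beta)}$ there.

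\section{Further Work}\label{sectfin}

The proof suggests two questions.

\begin{enumerate}
\item Chen and Zhu \cite{ChenZhu} proved congruence families modulo powers of 5 for $c\psi_{3,1/2}$ and $c\psi_{3,3/2}$. Do the two theta series of that problem satisfy a common relation like (\ref{intro3}) that is simple enough to give a proof by hand?
\item For general $k$ and a prime $\ell$, can linear relations among $\theta(q),\theta(q^{\ell}),\theta(q^{\ell^2}),\dots$ replace the curves of composite level in the study of $c\psi_{k,\beta}$ modulo powers of $\ell$? The pairs $(k,\ell)$ classified by Chen \cite{Chen} are natural cases to try.
\end{enumerate}

\end{document}
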